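\documentclass[11pt,a4paper]{article}
\usepackage[american]{babel}
\usepackage{a4}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sign}{sign}
\newcommand{\mC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of the discrete Riemann-Roch theorem\\ on quadrilateral cellular decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the discrete Riemann-Roch theorem of Bobenko and G\"unther for arbitrary genus, complex weights, and all admissible divisors, including those with double poles and double values. The earlier proofs rest on periods and on the construction of normalized discrete Abelian differentials. Here, one summation by parts shows that the two spaces in the theorem are the two kernels of a single bilinear form, and Euler's formula finishes the proof. The existence of discrete Abelian differentials of the three kinds follows as a corollary.
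\end{abstract}

\raggedbottom
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}


\section{Introduction}\label{sec:intro}

Linear discretizations of the Cauchy-Riemann equation were first studied on the square lattice, by Isaacs \cite{Is41}, Ferrand \cite{Fe44}, and Duffin \cite{Du56}. Smirnov's survey \cite{Sm10} describes the later development and its role in statistical physics. Mercat carried the theory over to surfaces decomposed into quadrilaterals, first with real weights \cite{Me01} and then with complex ones \cite{Me08}. More recent work concerns the convergence of discrete period matrices \cite{BoSk16,Gue23} and discrete real Riemann surfaces \cite{DuGue25}.

Bobenko and Skopenkov \cite{BoSk16} found a Riemann-Roch theorem in this linear theory for triangulated surfaces. Bobenko and G\"unther \cite[Section~7.2]{BoG17} extended it to bipartite quad-decompositions with complex weights, and they allowed double poles of differentials and double values of functions. Their theorem states that
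\[l(-D)=\deg D-2g+2+i(D)\]
for every admissible divisor $D$ on a compact discrete Riemann surface of genus $g$. The Riemann-Roch theorem for graphs of Baker and Norine \cite{BaNo07} is a different statement and plays no role below.

The proofs in \cite{BoSk16} and \cite{BoG17} are modeled on the classical argument with periods. In \cite{BoG17}, a discrete Riemann bilinear identity is established on the universal cover, and discrete harmonic differentials are obtained by minimizing the Dirichlet energy. These results yield normalized differentials of the first, second, and third kind, together with reciprocity laws. Finally, $df$ is expanded in this basis, and the rank of the resulting linear system is computed in two ways.

The purpose of this paper is to show that the last step can be taken at once, without any of this preparation. The conditions that an admissible divisor imposes on a function and on a differential are dual to each other at every single vertex and at every single quadrilateral. So one may compare ranks directly for the local equations. We use only a summation by parts, the equality of row rank and column rank, and Euler's formula. We are not aware of an earlier proof of the theorem along these lines.

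The ingredients themselves are known. The summation by parts is a discrete Green's formula of a kind that goes back to Duffin \cite{Du56}. In the calculus of \cite{BoG16,BoG17}, it is Stokes' theorem applied to $d(f\omega)$, and a special case appears in the Riemann-Roch proof of \cite{BoG17}. That paper also combines a dimension count for the residue map with Euler's formula when it constructs differentials of the third kind, but there the dimension of the space of discrete holomorphic differentials is an input. The discrete $\bar{\partial}$-operator and its transpose were studied by Kenyon \cite{Ke02}. In the smooth theory, it is standard to read the Riemann-Roch theorem as an index formula combined with Serre duality \cite{Se55}; Gromov and Shubin \cite{GrSh94} take this view for general elliptic operators. Our proof is a finite-dimensional version of that idea.

Section~\ref{sec:basic} recalls the setting. The discrete Riemann-Roch Theorem~\ref{th:RR} is stated and proved in Section~\ref{sec:RR}, with no appeal to earlier results on discrete Riemann surfaces. In Section~\ref{sec:existence}, we reverse the usual order and deduce the existence of discrete Abelian differentials from it.


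\section{Basic definitions}\label{sec:basic}

All notions in this section are those of \cite{BoG17}. We write them in coordinates adapted to the diagonals of the quadrilaterals.


\subsection{Discrete Riemann surfaces}\label{sec:surfaces}

Throughout, $\Sigma$ is a compact connected oriented surface of genus $g$ without boundary.

\begin{definition}
A \textit{bipartite quad-decomposition} $\Lambda$ of $\Sigma$ is a finite, strongly regular cellular decomposition into quadrilaterals whose vertices are colored black and white, with different colors at the two ends of each edge. We write $V(\Lambda)$ for its vertices, $F(\Lambda)$ for its quadrilaterals, and $v\sim Q$ if $v$ is a vertex of $Q$. For each $Q$, we fix a counterclockwise labeling $b_-,w_-,b_+,w_+$ of its vertices with $b_\pm$ black.

A \textit{compact discrete Riemann surface} is given by $\Sigma$, $\Lambda$, and a weight $\rho_Q\in\mC$ with $\re\rho_Q>0$ for each $Q\in F(\Lambda)$. A \textit{chart} $z_Q$ realizes $Q$ as a positively oriented quadrilateral in $\mC$ with
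\begin{equation}\label{eq:chart}
z_Q(w_+)-z_Q(w_-)=i\rho_Q\left(z_Q(b_+)-z_Q(b_-)\right).
\end{equation}
\end{definition}

Every quadrilateral has four edges and every edge lies in two quadrilaterals. Hence, there are $2|F(\Lambda)|$ edges, and Euler's formula reads
\begin{equation}\label{eq:Euler}
|V(\Lambda)|-|F(\Lambda)|=2-2g.
\end{equation}


\subsection{Medial graph and discrete Abelian differentials}\label{sec:differentials}

\begin{definition}
The vertices of the \textit{medial graph} $X$ are the midpoints of the edges of $\Lambda$. For each pair $v\sim Q$, it has one edge $[Q,v]$. If $v'$ follows and $v''$ precedes $v$ in the counterclockwise order of $Q$, then we orient $[Q,v]$ from the midpoint of $vv'$ to the midpoint of $vv''$.
\end{definition}

With this orientation, the edges $[Q,v]$ with $v$ fixed form a counterclockwise cycle around $v$. The four edges with $Q$ fixed are shown in Figure~\ref{fig:quad}.

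\begin{definition}
A \textit{discrete Abelian differential} $\omega$ assigns a complex number $\int_e\omega$ to each oriented edge $e$ of $X$, changing sign when $e$ is reversed, such that for each $Q$ there are $x,y\in\mC$ with
\begin{equation}\label{eq:type}
2\int_{[Q,v]}\omega\;=\;y,\ -x,\ -y,\ x\qquad\text{for}\qquad v\;=\;b_-,\ w_-,\ b_+,\ w_+,
\end{equation}
respectively. We put $\omega(Q):=(x,y)\in\mC^2$. The \textit{residue} of $\omega$ at $v\in V(\Lambda)$ is
\[\res_v(\omega):=\frac{1}{2\pi i}\sum_{Q\sim v}\int_{[Q,v]}\omega.\]
\end{definition}

Condition~\eqref{eq:type} is called being of type $\Diamond$ in \cite{BoG17}. Since each edge of $X$ belongs to just one quadrilateral, a discrete Abelian differential is the same as an arbitrary family of vectors $\omega(Q)\in\mC^2$, $Q\in F(\Lambda)$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,>=stealth,
wv/.style={circle,draw=black,fill=white,inner sep=0pt,minimum size=1.6mm},
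bv/.style={circle,draw=black,fill=black,inner sep=0pt,minimum size=1.6mm}]
\node[bv,label=left:$b_-$] (b1) at (-2,0) {};
\node[wv,label=below:$w_-$] (w1) at (0,-2) {};
\node[bv,label=right:$b_+$] (b2) at (2,0) {};
\node[wv,label=above:$w_+$] (w2) at (0,2) {};
\draw[dashed] (b1)--(w1)--(b2)--(w2)--(b1);
\draw[->,thick] (-1,-1)--node[right]{$y$}(-1,1);
\draw[->,thick] (-1,1)--node[below]{$x$}(1,1);
\draw[->,thick] (1,1)--node[left]{$-y$}(1,-1);
\draw[->,thick] (1,-1)--node[above]{$-x$}(-1,-1);
\end{tikzpicture}
\caption{The edges $[Q,v]$ and the values of $2\omega$ on them, for $\omega(Q)=(x,y)$}
\label{fig:quad}
\end{figure}

\begin{definition}
Any function $f:V(\Lambda)\to\mC$ is called \textit{discrete meromorphic}. Its \textit{discrete exterior derivative} is the discrete Abelian differential with
\[df(Q):=\left(f(b_+)-f(b_-),\,f(w_+)-f(w_-)\right).\]
\end{definition}

The same formula defines $dz_Q$ on $Q$. By \eqref{eq:chart}, the vector $dz_Q(Q)$ spans the line
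\[\ell_Q:=\mC\cdot(1,i\rho_Q)\subset\mC^2.\]
Thus, $\omega$ has the form $p\,dz_Q$ on $Q$ exactly if $\omega(Q)\in\ell_Q$, and $df(Q)\in\ell_Q$ is the discrete Cauchy-Riemann equation.

\begin{remark}
In \cite{BoG17}, $df$ is introduced as $p\,dz_Q+q\,d\bar{z}_Q$, with $p$ and $q$ given by contour integrals over the four edges in Figure~\ref{fig:quad}. With $(x,y)=df(Q)$ as above and $(\beta,\gamma)=dz_Q(Q)$, these four-term sums are
\[p=\frac{x\bar{\gamma}-y\bar{\beta}}{\beta\bar{\gamma}-\gamma\bar{\beta}},\qquad q=\frac{\beta y-\gamma x}{\beta\bar{\gamma}-\gamma\bar{\beta}}.\]
By Cramer's rule, $p(\beta,\gamma)+q(\bar{\beta},\bar{\gamma})=(x,y)$. So the two definitions agree.
\end{remark}


\section{Divisors and the discrete Riemann-Roch Theorem}\label{sec:RR}

After recalling divisors in Section~\ref{sec:divisors}, we give the whole proof in Section~\ref{sec:proof}.


\subsection{Divisors}\label{sec:divisors}

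\begin{definition}
A \textit{divisor} is a formal sum
\[D=\sum_{v\in V(\Lambda)}m_v\,v+\sum_{Q\in F(\Lambda)}n_Q\,Q\]
with integers $|m_v|\leq 1$ and $|n_Q|\leq 2$. It is \textit{admissible} if $m_v\in\{-1,0\}$ for all $v$ and $n_Q\in\{-2,0,1\}$ for all $Q$. We set
\[\deg D:=\sum_v m_v+\sum_Q\sign(n_Q),\]
and we compare divisors coefficient by coefficient.
\end{definition}

\begin{definition}
The divisor $(f)$ of a discrete meromorphic function has coefficient
\begin{itemize}
\item $1$ at $v$ if $f(v)=0$ (a \textit{zero}),
\item $2$ at $Q$ if $df(Q)=0$ (a \textit{double value}),
\item $-1$ at $Q$ if $df(Q)\notin\ell_Q$ (a \textit{simple pole}).
\end{itemize}
The divisor $(\omega)$ of a discrete Abelian differential has coefficient
\begin{itemize}
\item $-1$ at $v$ if $\res_v(\omega)\neq0$ (a \textit{simple pole}),
\item $1$ at $Q$ if $\omega(Q)=0$ (a \textit{zero}),
\item $-2$ at $Q$ if $\omega(Q)\notin\ell_Q$ (a \textit{double pole}).
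\end{itemize}
All other coefficients vanish. For admissible $D$, we define
\begin{align*}
L(-D)&:=\{f : (f)\geq -D\}, & l(-D)&:=\dim L(-D),\\
H(D)&:=\{\omega : (\omega)\geq D\}, & i(D)&:=\dim H(D).
\end{align*}
\end{definition}

Both sets are complex vector spaces, as \eqref{eq:L} and \eqref{eq:H} below show.

\begin{remark}
The wording of \cite{BoG17} asks that $D-D'$ be a divisor when $D\geq D'$. The bounds on the coefficients are not meant to apply to this difference: the proof given there uses the coefficientwise order, as we do.
\end{remark}


\subsection{Summation by parts and the proof of the theorem}\label{sec:proof}

For a discrete Abelian differential $\omega$ and a function $f:V(\Lambda)\to\mC$, let
\begin{equation}\label{eq:faces}
B(\omega,f):=\sum_{Q\in F(\Lambda)}\det\left(\omega(Q),df(Q)\right).
\end{equation}

\begin{lemma}\label{lem:parts}
For all $\omega$ and $f$,
\[B(\omega,f)=4\pi i\sum_{v\in V(\Lambda)}f(v)\res_v(\omega).\]
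\end{lemma}
\begin{proof}
The right hand side is the sum of $2f(v)\int_{[Q,v]}\omega$ over all pairs $v\sim Q$. By \eqref{eq:type}, the four terms of a quadrilateral $Q$ with $\omega(Q)=(x,y)$ add up to
\[x\left(f(w_+)-f(w_-)\right)-y\left(f(b_+)-f(b_-)\right)=\det\left(\omega(Q),df(Q)\right).\qedhere\]
\end{proof}

This is all we need for the \textit{discrete Riemann-Roch theorem} of Bobenko and G\"unther.

\begin{theorem}\label{th:RR}
On a compact discrete Riemann surface of genus $g$, every admissible divisor $D$ satisfies
\[l(-D)=\deg D-2g+2+i(D).\]
\end{theorem}
\begin{proof}
For each $Q$, define a subspace $S_Q\subseteq\mC^2$ by the following table. The last row is its annihilator $S_Q^\perp:=\{t\in\mC^2:\det(s,t)=0\text{ for all }s\in S_Q\}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
n_Q & 1 & 0 & -2\\ \hline
S_Q & \{0\} & \ell_Q & \mC^2\\
S_Q^\perp & \mC^2 & \ell_Q & \{0\}
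\end{array}
\]
Note that $\dim S_Q=1-\sign(n_Q)$. Consider the vector spaces
\[U:=\{f : f(v)=0\text{ whenever }m_v=-1\},\qquad W:=\{\omega : \omega(Q)\in S_Q\text{ for all }Q\}.\]
In these terms, the definitions of $(f)$ and $(\omega)$ say that
\begin{align}
L(-D)&=\{f\in U : df(Q)\in S_Q^\perp\text{ for all }Q\},\label{eq:L}\\
H(D)&=\{\omega\in W : \res_v(\omega)=0\text{ whenever }m_v=0\}.\label{eq:H}
\end{align}

Now restrict the bilinear form $B$ to $W\times U$. The values $\omega(Q)\in S_Q$ of an element of $W$ can be chosen independently. So by \eqref{eq:faces} and \eqref{eq:L}, a function $f\in U$ pairs to zero with all of $W$ if and only if $f\in L(-D)$. Likewise, the values $f(v)$ of an element of $U$ at the vertices with $m_v=0$ can be chosen independently. So by Lemma~\ref{lem:parts} and \eqref{eq:H}, a differential $\omega\in W$ pairs to zero with all of $U$ if and only if $\omega\in H(D)$.

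Since row rank equals column rank, the two kernels of a bilinear form have the same codimension:
\[\dim U-l(-D)=\dim W-i(D).\]
Therefore, by Euler's formula~\eqref{eq:Euler},
\begin{align*}
l(-D)-i(D)&=\dim U-\dim W\\
&=\Big(|V(\Lambda)|+\sum_v m_v\Big)-\Big(|F(\Lambda)|-\sum_Q\sign(n_Q)\Big)=2-2g+\deg D.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The proof never uses $\re\rho_Q>0$. It works verbatim for an arbitrary choice of lines $\ell_Q\subset\mC^2$. It also explains why a double point counts only once in $\deg D$: passing from $n_Q=0$ to $n_Q=-2$ raises $\dim S_Q$ by one.
\end{remark}


\section{Existence of discrete Abelian differentials}\label{sec:existence}

The results of this section are known \cite{BoG17}, and they precede the Riemann-Roch theorem there. We show that they follow from it in a few lines. Positivity of $\re\rho_Q$ enters only through the \textit{discrete Liouville theorem}, which we prove by the usual energy argument. A function is \textit{biconstant} if it is constant on the black vertices and constant on the white vertices.

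\begin{proposition}\label{prop:Liouville}
$L(0)$ is the two-dimensional space of biconstant functions.
\end{proposition}
\begin{proof}
Biconstant functions satisfy $df=0$, so they lie in $L(0)$. Conversely, let $f\in L(0)$ and write $df(Q)=x_Q(1,i\rho_Q)$. Each residue of $d\bar{f}$ is a telescoping sum over the neighbors of a vertex and hence vanishes. By Lemma~\ref{lem:parts},
\[0=B(d\bar{f},f)=2i\sum_Q|x_Q|^2\re\rho_Q.\]
Thus, $df=0$, and $f$ takes the same value at all neighbors of any given vertex. As $\Lambda$ is connected and bipartite, $f$ is biconstant.
\end{proof}

\begin{corollary}\label{cor:existence}
On a compact discrete Riemann surface of genus $g$, the following holds.
\begin{enumerate}
\item[(i)] The discrete Abelian differentials without poles form a space of dimension $2g$.
\item[(ii)] For each $Q\in F(\Lambda)$, there is a discrete Abelian differential whose only pole is a double pole at $Q$.
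\item[(iii)] For any two distinct vertices $v,v'$ of the same color, there is a discrete Abelian differential whose only poles are $v$ and $v'$, with residues $1$ and $-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $D=0$, $D=-2Q$, and $D=-v-v'$, of degrees $0$, $-1$, and $-2$. In each case $L(-D)\subseteq L(0)$, and Proposition~\ref{prop:Liouville} gives $l(-D)=2$, $2$, and $1$, respectively. Theorem~\ref{th:RR} yields
\[i(0)=2g,\qquad i(-2Q)=i(-v-v')=2g+1.\]
This proves (i) and (ii), and it provides some $\omega\in H(-v-v')\setminus H(0)$. Apply Lemma~\ref{lem:parts} to $\omega$ and the biconstant function that is $1$ on the color of $v$ and $0$ on the other color. We get $\res_v(\omega)+\res_{v'}(\omega)=0$. Since $\omega\notin H(0)$, these residues are nonzero, and rescaling $\omega$ proves (iii).
\end{proof}


\end{document}
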